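# One window suffices: a short proof that spatially coupled LDPC codes achieve the erasure wiretap region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathi, Urbanke, Andersson and Skoglund showed that spatially coupled two-edge-type LDPC codes achieve the whole rate–equivocation region of the binary erasure wiretap channel. Their proof rests on the threshold saturation theorem. We give a self-contained proof for the same ensemble, with block error probability under iterative decoding, that does not use threshold saturation. The main step is a telescoping inequality on a single coupling window. We also correct two rounding errors in the original statement.

## 1. Previous work and what is new

Alice sends $n$ bits. Bob receives them through a binary erasure channel BEC$(\epsilon_m)$, and Eve through BEC$(\epsilon_w)$, where $\epsilon_m\le\epsilon_w$. The achievable pairs of rate and equivocation are [1, 2]
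$$0\le R\le 1-\epsilon_m,\qquad 0\le R_e\le\min(R,\epsilon_w-\epsilon_m).$$
Rathi, Urbanke, Andersson and Skoglund [3] showed that spatially coupled regular LDPC codes achieve all these pairs.

The difficulty is to show that a coupled code with large variable degree $d$ and check degree $r$ corrects an erasure fraction close to $d/r$. For this, [3] cites the threshold saturation theorem of Kudekar, Richardson and Urbanke [4].

The simplest route we know in the literature replaces [4] by the potential-function proof of Yedla, Jian, Nguyen and Pfister [5]. It has five steps:

1. Dominate the decoding recursion by a modified one with a spatially monotone fixed point.
2. Define a potential on the whole chain.
3. Compute how the potential changes under a shift.
4. Bound its Hessian and apply Taylor's theorem.
5. Show separately that the resulting implicit threshold approaches $d/r$ (see [4, §III-A] or [6, Proposition 2]).

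The travelling-wave proof [7] and Kasai's recent endpoint-identity proof [8] also use monotone profiles and the potential threshold, and they pass through a continuum model. To finish the wiretap theorem, [3] further uses saddle-point asymptotics for stopping sets, a concentration theorem and Fano's inequality.

**What is new** is the proof of Lemma 2 below, which replaces all five steps. We look only at the $w$ positions starting where decoding first stalls. On this window, sliding averages are bounded by partial sums, and one telescoping inequality produces the value $d/r$ directly, with an explicit error term. Unlike [4, 5], we do not determine the exact threshold at fixed degrees. The wiretap theorem does not need it.

The two terms of our telescoping quantity are essentially the antiderivatives that appear in the potentials of [5, 7]. Integrating fixed-point equations along space is an idea used in [7]. The remaining ingredients are standard, and we prove them in the form needed: density evolution [9, 10], a union bound for small stopping sets as in expansion arguments [11], and the rank formula for equivocation [12]. No cited result is used in the proofs.

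## 2. The ensemble and the theorem

**The graph.** Place $M$ variables at each integer position $i\in[-L,L]$, so that $n=M(2L+1)$. Each variable has $l_1$ edges of type 1 and $l_2$ edges of type 2. Each edge has an offset $k\in\{0,\dots,w-1\}$ and goes to position $i+k$. At each position, all $w^{l_1+l_2}$ offset vectors are used equally often.

Each position $j\in[-L,L+w-1]$ has $Ml_a/r$ checks of type $a$, with $r$ sockets each. The type-$a$ edges arriving at $j$ are placed in these sockets by a uniformly random injection, independently for each $(j,a)$. Some sockets near the ends stay empty. We take $M$ such that all counts are integers.

This is the $\{l_1,l_2,r,r,L,w\}$ ensemble of [3], up to the irrelevant ordering of the edges at a variable.

**The code $G$.** Let $H_a$ be the matrix over $\mathbb F_2$ of the type-$a$ checks, and let $H$ be $H_1$ stacked on $H_2$. The message $S$ is uniform on $H_2(\ker H_1)$. Alice sends a uniform solution $X$ of $H_1X=0$, $H_2X=S$. If $Z$ is Eve's observation, the rate and equivocation are
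$$R(G)=\tfrac1n\dim H_2(\ker H_1),\qquad R_e(G)=\tfrac1n\,\mathrm{Ent}(S\mid Z),$$
where Ent is entropy in bits.

Bob decodes by *peeling* on the type-1 graph: while some check has exactly one edge to the unknown variables, he solves for that variable. This is iterative decoding on the erasure channel. If he recovers $X$, he outputs $H_2X$. Let $P_e(G)$ be his block error probability.

As in [3], the order of limits is
$$\operatorname{Lim}=\lim_{r\to\infty}\lim_{w\to\infty}\lim_{L\to\infty}\lim_{M\to\infty}.$$
Our statements hold whether each inner limit is read as an upper or a lower limit.

**Theorem 1.** *Let $0\le\epsilon_m\le\epsilon_w\le1$ and $0\le R\le1-\epsilon_m$. Put $\lambda=\max(\epsilon_m,\epsilon_w-R)$. Choose any degrees with $l_1/r\to\lambda$ and $l_2/r\to R$.*

*(a) The rate and equivocation satisfy*
$$\operatorname{Lim}\mathbb E\,|R(G)-R|=0,\qquad \operatorname{Lim}\mathbb E\,\bigl|R_e(G)-\min(R,\epsilon_w-\epsilon_m)\bigr|=0.$$

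*(b) Suppose that $\epsilon_m=0$, or that $l_1/r\ge\epsilon_m+r^{-\kappa}$ for some constant $\kappa$ and all large $r$. Then $\operatorname{Lim}\mathbb E\,P_e(G)=0$.*

*(c) Suppose that $\min(l_2,r-l_1)/r\ge R+r^{-\kappa}$ for some constant $\kappa$ and all large $r$. Then $\operatorname{Lim}\Pr(R(G)<R)=0$.*

The degrees $l_1=\lceil\lambda r\rceil+1$ and $l_2=\lceil Rr\rceil$ always satisfy the hypotheses of (a) and (b). Markov's inequality then gives a deterministic sequence of codes with the stated limiting rate, equivocation and error probability. **So the ensemble achieves the whole region, including its boundary.** Section 6 specializes the theorem to the exact degrees printed in [3].

## 3. The one-window lemma

For a variable degree $d$, a check degree $r\ge2$ and a width $w$, put
$$\eta=e^{-d/8}+\frac{2d}{w},\qquad
\theta_d=\begin{cases}(1-2\eta)\,d/r&\text{if }\eta\le1/4,\\ 0&\text{otherwise.}\end{cases}$$
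For $x:\mathbb Z\to[0,1]$ and $\epsilon\ge0$, define
$$v_j=\Bigl(1-\frac1w\sum_{k=0}^{w-1}x_{j-k}\Bigr)^{r-1},\qquad
(Tx)_i=\epsilon\Bigl(1-\frac1w\sum_{k=0}^{w-1}v_{i+k}\Bigr)^{d-1}.\tag{1}$$
In Section 4, $x_i$ will be the probability that a variable sends an erasure, and $v_j$ the probability that a check sends a known value.

**Lemma 2.** *Let $\eta\le1/4$ and $\epsilon\le\theta_d$. If $x:\mathbb Z\to[0,1]$ has finite support and $x\le Tx$, then $x=0$.*

As motivation, the system $\dot p=q^{r-1}$, $\dot q=-\epsilon p^{d-1}$ conserves $q^r+(\epsilon r/d)p^d$. This quantity is about $1$ on the decoded side of a stalled front and about $\epsilon r/d$ on the other side. So a front should not stall when $\epsilon<d/r$. The proof is a discrete version of this observation.

*Proof.* Since $T$ increases with $\epsilon$, we may assume $\epsilon=\theta_d$. (The proof does not require $\epsilon\le 1$.) Thus $\epsilon r=\gamma d$, where $\gamma=1-2\eta\in[\frac12,1]$. The condition $\eta\le1/4$ forces $d\ge12$, so
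$$d\,2^{1-d}\le e^{-d/8},\qquad d^2\,2^{1-d}<1.$$
Put $\delta=\epsilon2^{1-d}$.

**Step 1: $x\le\delta$ everywhere.** Suppose not, and translate so that $1$ is the first index with $x_1>\delta$. For $1\le k\le w$, set
$$p_k=1-\frac1w\sum_{j=k}^{w}v_j,\qquad
q_k=\max\Bigl(0,\ 1-\delta-\frac{\epsilon}{w}\sum_{i=1}^{k}p_i^{d-1}\Bigr).$$
Both lie in $[0,1]$, and $p_k$ is nondecreasing. We have
$$x_k\le\epsilon p_k^{d-1},\qquad v_k\ge q_k^{r-1}.\tag{2}$$
The first bound comes from dropping the terms $v_j$ with $j>w$ in (1). The second follows from the first and from $x_i\le\delta$ for $i\le0$. Since $x_1>\delta$, the first bound also gives $p_1>1/2$.

Consider
$$\Phi_k=q_k^r+\gamma p_k^d.$$
The increments of $q$ and $p$ satisfy $q_{k+1}-q_k\ge-\epsilon p_{k+1}^{d-1}/w$ and $p_{k+1}-p_k=v_k/w\ge q_k^{r-1}/w$. A convex function lies above its tangents, so
$$\begin{aligned}
\Phi_{k+1}-\Phi_k
&\ge rq_k^{r-1}(q_{k+1}-q_k)+\gamma d\,p_k^{d-1}(p_{k+1}-p_k)\\
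&\ge-\frac{\gamma d}{w}\,q_k^{r-1}\bigl(p_{k+1}^{d-1}-p_k^{d-1}\bigr)
\ \ge\ -\frac dw\bigl(p_{k+1}^{d-1}-p_k^{d-1}\bigr).
\end{aligned}$$
This telescopes to $\Phi_k\ge\Phi_1-d/w$. By Bernoulli's inequality,
$$\Phi_1\ge q_1^r\ge1-r(\delta+\epsilon/w)\ge1-e^{-d/8}-d/w.$$
Hence
$$\Phi_k\ge1-\eta\qquad(1\le k\le w).\tag{3}$$

By (2) and (3), $v_k+p_k^{d-1}\ge1-\eta$. The average of $v_1,\dots,v_w$ is $1-p_1$, so
$$\frac1w\sum_{k=1}^wp_k^{d-1}\ge p_1-\eta>\frac14.$$
The definition of $q_w$ now gives $q_w^r\le e^{-\epsilon r/4}\le e^{-d/8}<\eta$. Therefore $\Phi_w<\eta+\gamma=1-\eta$, contradicting (3).

**Step 2: $x=0$.** Let $z=r\max_ix_i$. By Step 1, $z\le d\,2^{1-d}<1/d$. Bernoulli's inequality gives $v_j\ge1-z$, so $x_i\le\epsilon z^{d-1}$ for all $i$. Thus $z\le dz^{d-1}\le(dz)z$, which forces $z=0$. ∎

## 4. Peeling recovers every bit

**Lemma 3.** *Take either the type-1 graph, with $d=l_1$, or the whole graph, with $d=l_1+l_2$. Erase the variables independently with probability $\epsilon\le\theta_d$. Then peeling recovers all of them with probability tending to $1$ as $M\to\infty$.*

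*Proof.* If $\theta_d=0$ there is nothing to prove, so assume $\eta\le1/4$. All parameters except $M$ are fixed. Let $U$ be the set of variables left unknown. It is a *stopping set*: every check adjacent to $U$ has at least two edges to $U$.

**The set $U$ is small.** Call an edge *$0$-blocked* if its variable is erased. Call it *$(t+1)$-blocked* if its variable is erased and each of the other $d-1$ edges of that variable leads to a check with a further edge that is $t$-blocked. By induction, every edge of a variable in $U$ is $t$-blocked for all $t$.

Fix $t$. Choose a uniform variable at position $i$, and explore the graph to decide whether its first edge is $t$-blocked. This takes a bounded number of draws without replacement from pools of size proportional to $M$. Up to an error $O(1/M)$ in total variation, no node is met twice and the draws are independent, with these laws:

- Each new edge of a variable has a uniform offset.
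- Each new socket of a check at position $j$ leads to a uniform position in $[j-w+1,j]$. It is empty if that position is outside $[-L,L]$.

Neither law depends on the edge type. So the probability of being $t$-blocked tends to $x_i^{(t)}$, where
$$x^{(0)}=\epsilon\,\mathbf 1_{[-L,L]},\qquad x^{(t+1)}=\mathbf 1_{[-L,L]}\,Tx^{(t)}.$$
The map $T$ is monotone and continuous, and $x^{(1)}\le x^{(0)}$. Hence $x^{(t)}$ decreases to a limit $x$ with $x\le Tx$. By Lemma 2, this limit is zero. Since $\limsup_M\mathbb E|U|/M\le\sum_ix_i^{(t)}$ for every $t$, we obtain $\mathbb E|U|=o(M)$.

**There is no small nonempty stopping set.** Fix $s\le M/(2rd)$ variables, and reveal the sockets of their $ds$ edges one at a time. Given the past, an edge hits a previously hit check with probability at most
$$\frac{rds}{M-ds}\le\frac{2rds}{M}\le1.$$
In a stopping set, at least $ds/2\ge3s/2$ edges must do so. There are at most $2^{ds}$ choices for these edges. So the expected number of stopping sets of size $s$ is at most
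$$\Bigl(\frac{en}{s}\Bigr)^s2^{ds}\Bigl(\frac{2rds}{M}\Bigr)^{3s/2}
=\Bigl(K\sqrt{s/M}\Bigr)^s,\qquad K=e(2L+1)2^d(2rd)^{3/2}.$$
For $1\le s\le M/(4K^2)$, each term is at most $2^{-s}$, and it tends to $0$ for fixed $s$. The sum over this range therefore tends to $0$.

Finally, $\Pr(|U|>M/(4K^2))\to0$ by Markov's inequality. So $\Pr(U\ne\emptyset)\to0$. ∎

## 5. Proof of Theorem 1

**Ranks.** Let $A$ be $H_1$ or $H$, with variable degree $d$. It has $\beta nd/r$ rows, where $\beta=(2L+w)/(2L+1)$. Let $F$ contain each variable independently with probability $\epsilon\in[0,1]$, and let $A_F$ consist of the columns in $F$. With probability $1-o(1)$ as $M\to\infty$,
$$\min(\epsilon,\theta_d)-o(1)\ \le\ \tfrac1n\operatorname{rank}A_F\ \le\ \min(\epsilon,\beta d/r)+o(1).\tag{4}$$
The upper bound counts columns and rows. For the lower bound, randomly thin $F$ to density $\min(\epsilon,\theta_d)$. By Lemma 3, peeling recovers the thinned set. That set therefore supports no nonzero vector of $\ker A$, so its columns are independent.

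Suppose $d/r\to\mu$. In the iterated limit, $\beta\to1$ and $\theta_d\to\mu$. (If $\mu>0$, then $d\to\infty$. If $\mu=0$, use $0\le\theta_d\le d/r$.) So (4) gives
$$\operatorname{Lim}\mathbb E\,\bigl|\tfrac1n\operatorname{rank}A_F-\min(\epsilon,\mu)\bigr|=0.\tag{5}$$
If $\mu>0$, then $e^{-d/8}$ is exponentially small in $r$. Hence, for each fixed $\kappa$,
$$\theta_d>d/r-r^{-\kappa}\quad\text{for all large }r\text{ and all }w\ge w_0(r).\tag{6}$$

**Part (a).** The word $X$ is uniform on $\ker H_1$. Given an observation with erased set $F$, the erased part of $X$ is uniform on a translate of $\ker(H_1)_F$. So $S=H_2X$ is conditionally uniform on an affine space of dimension
$$\dim\ker(H_1)_F-\dim\ker H_F=\operatorname{rank}H_F-\operatorname{rank}(H_1)_F.\tag{7}$$
For $\epsilon=1$, this equals $nR(G)$. For $\epsilon=\epsilon_w$, its average over $F$ equals $nR_e(G)$.

Since $\lambda\le\epsilon_w\le\lambda+R\le1$, equation (5) shows that, in mean,
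$$R(G)\to(\lambda+R)-\lambda=R,\qquad R_e(G)\to\epsilon_w-\lambda=\min(R,\epsilon_w-\epsilon_m).$$

**Part (b).** If $\epsilon_m=0$, Bob sees $X$. Otherwise $\lambda>0$, so (6) gives $\theta_{l_1}>\epsilon_m$ and Lemma 3 applies.

**Part (c).** We may assume $R>0$. By (4) and (7) with $\epsilon=1$, with probability $1-o(1)$,
$$R(G)\ge\min(1,\theta_{l_1+l_2})-\beta l_1/r-o(1).$$
By (6) and the hypothesis, $\min(1,\theta_{l_1+l_2})-l_1/r>R$ for large $r$ and $w\ge w_0(r)$. Since $\beta\to1$ as $L\to\infty$, the claim follows. ∎

## 6. The statement as printed in [3]

The proof is complete. This section compares Theorem 1 with the two theorems of [3], which use the degrees

- **(I)** $l_1=\lceil(\epsilon_w-R)r\rceil$ and $l_2=\lceil\epsilon_wr\rceil-l_1$, when $R\le\epsilon_w-\epsilon_m$;
- **(II)** $l_1=\lceil\epsilon_mr\rceil$ and $l_2=\lceil Rr\rceil$, when $R>\epsilon_w-\epsilon_m$.

They assert optimal equivocation, $\operatorname{Lim}\mathbb EP_e=0$, and $\operatorname{Lim}\Pr(R(G)<R)=0$. Theorem 1 gives the following.

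**Equivocation and rate.** Part (a) applies to (I) and (II) unchanged, for all parameters. Convergence of the rate to $R$ is what the definition of achievability in [3] requires.

**Reliability.** Part (b) applies unchanged when $R<\epsilon_w-\epsilon_m$. Otherwise $l_1=\lceil\epsilon_mr\rceil$, and (b) applies for every $\epsilon_m$ after adding one to $l_1$. No change is needed if $\epsilon_m$ is zero or a non-Liouville irrational, which covers almost every $\epsilon_m$.

**The one-sided rate bound.** For every $R<1-\epsilon_m$, all three assertions hold verbatim with
$$l_1=\max\bigl(\lceil\epsilon_mr\rceil+1,\ \lfloor(\epsilon_w-R)r\rfloor-1\bigr),\qquad l_2=\lceil Rr\rceil+1.$$
These degrees differ from (I) or (II) by at most two, and they satisfy the hypotheses of (b) and (c) with $\kappa=1$. In case (II), part (c) also applies unchanged when $R<1-\epsilon_m$ is a non-Liouville irrational.

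We do not list every parameter value for which the printed roundings happen to work. Some correction is necessary, because the printed statements are false in general.

1. *The printed rate bound can fail.* Take $\epsilon_m=0$, $\epsilon_w=1/2$, $R=1/4$ and $r\equiv2\pmod4$. Then (I) gives $l_2=(r-2)/4$. For large $L$, every code in the ensemble has $R(G)\le\beta l_2/r<R$.

2. *The printed reliability claim can fail.* In case (II), let $\epsilon_m\in(0,1)$ be rational, and take large $r$ with $l_1=\epsilon_mr$. Let $F$ be Bob's erased set. Each type-1 check misses $F$ with probability at least $(1-\epsilon_m)^r$. Given the graph, the number of such checks has variance $O(n)$, because the degrees are bounded. So for large $L$ there is $c>0$ with $\operatorname{rank}(H_1)_F\le(\epsilon_m-c)n$ with probability $1-o(1)$. For large $w$, (4) gives $\operatorname{rank}H_F\ge\epsilon_mn-o(n)$. By (7), exponentially many messages remain equally likely, so every decoder fails with probability $1-o(1)$.

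3. *At $R=1-\epsilon_m\in(0,1)$, no codes satisfy both the one-sided rate bound and reliability.* By the central limit theorem, Bob receives at most $nR-1$ bits with probability tending to $1/2$. If there are at least $2^{nR}$ messages, he then errs with probability at least $1/2$. At this endpoint the rate assertion must be read as in part (a).
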